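# Onset of Chaos inside the Weak-Coupling Phase of Long-Range Hierarchical Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising spin glass on the $d=3$ hierarchical lattice with long-range bonds $\pm K$ has a weak-coupling phase, which Gürleyen and Berker found numerically for $K<0.1883$ and described as chaotic. This phase is proved here to contain a transition from nonchaotic to chaotic behavior. For weak symmetric nearest-neighbor bonds, the renormalized couplings stay bounded for all $K\le0.18$. For $K\le0.15$ they become independent of the nearest-neighbor bonds. For $0.178\le K\le0.18$, redrawing an arbitrarily small fraction of these bonds changes them by a finite amount. A single eigenvalue of the sink distinguishes the two behaviors and gives the chaos exponent. With Gaussian bonds, disorder chaos and temperature chaos set in strictly before the weak-coupling phase ends, for every rescaling factor and branching number. In $d=3$ the Edwards-Anderson order parameter vanishes algebraically in both regimes, so that chaos occurs without spin-glass long-range order.

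## I. Introduction: Chaos in Long-Range Spin Glasses

Chaos under rescaling [1] and extreme sensitivity to bonds and temperature [2] are characteristic of spin glasses. On hierarchical lattices [3] they are seen at strong coupling and also at the unstable critical fixed distribution [4]. Long-range bonds make a further situation possible, namely a stable sink at finite coupling [5].

Gürleyen and Berker [6] studied the Hamiltonian
$$-\beta\mathcal H=\sum_{\langle ij\rangle}J_{ij}s_is_j+\sum_{LR}K_{ij}s_is_j,\qquad s_i=\pm1,\tag{1}$$
with $J_{ij}=\pm J$ and $K_{ij}=\pm K$. They found a weak-coupling spin-glass phase whose sink annihilates with an unstable fixed distribution at $K=0.1883$. From a Lyapunov exponent, they concluded that this phase is more chaotic than the strong-coupling one. That exponent follows the coupling at one location, where new randomness enters at every step. We instead compare two copies of one sample, and obtain four results:

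1. An eigenvalue $\Lambda$ of the sink determines whether its basin is chaotic (Sec. III).
2. The weak-coupling phase of Ref. [6] contains both a nonchaotic and a chaotic region (Secs. IV and V). The values $K=0.1$ and $K=0.178$ of its Fig. 6 fall on opposite sides.
3. For Gaussian bonds, a chaotic interval precedes the end of the weak-coupling phase on every lattice of the family (Sec. VI).
4. Neither region has Edwards-Anderson order (Sec. VII).

Earlier rigorous work on these lattices proves strong-coupling order without long-range bonds [7,8]. In probability theory, the absence of chaos in our sense is called endogeny [9]. Warren [10] gave an eigenvalue criterion for it when the variables take finitely many values. Section III adapts his operator approach to unbounded couplings and nonstationary flows. An endogeny transition is known in frozen percolation [11]. We know of no earlier report of one along the sink line of Eq. (1).

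No simulation is used. The numerical constants in the proofs are short finite sums or elementary integrals.

## II. Hierarchical Lattice, Exact Recursion, and Definition of Chaos

Each nearest-neighbor bond is repeatedly replaced by $b\ge2$ bubbles in series, together with one long-range bond between its ends. A bubble consists of $m\ge2$ parallel bonds. Reference [6] has $b=3$, $m=9$. We write $N=bm$ and $L=b^n$.

The nearest-neighbor bonds $J_0$ are independent and identically distributed, with finite nonzero variance. The long-range bonds are independent copies of $K\xi$, where $K>0$ and $\xi$ is a fair sign or a standard Gaussian. The exact recursion is
$$X_n=\sum_{i=1}^mJ_n^{(i)},\qquad J_{n+1}=K\xi+Z_{n+1},\qquad\tanh Z_{n+1}=\prod_{\ell=1}^b\tanh X_n^{(\ell)},\tag{2}$$
where superscripts label independent copies. We follow the bubble coupling $X_n$ and put $q_n=E\tanh^2X_n$. A trajectory is *bounded* if the laws of the $X_n$ are tight.

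Make a second copy of the sample by keeping the long-range bonds and redrawing each nearest-neighbor bond with probability $\epsilon$. Set
$$\Delta_n(\epsilon)=E\rho(X_n,\tilde X_n)^2,\qquad\rho(x,x')=\min(1,|x-x'|).$$
The trajectory is *nonchaotic* if $\Delta_n(\epsilon)\to0$ for every $\epsilon\le1$. It is *chaotic* if $\liminf_n\Delta_n(\epsilon)\ge c$ for all $\epsilon>0$, with one constant $c>0$. On a bounded trajectory, subadditivity of $\rho$ transfers such a lower bound to $J_n$ and to the end-to-end correlation $\tanh J_n$.

As a function of one of its $N$ inputs, $X_{n+1}$ is the random map
$$\Phi(x)=W+\tanh^{-1}(\tau\tanh x).$$
Here $\tau=\tanh y$ is the product of the other $b-1$ hyperbolic tangents in the series. The variable $W$, independent of $\tau$, is the sum of $m$ long-range bonds and the other $m-1$ copies of $Z_{n+1}$. With $t_\pm=\tanh(x\pm y)$, we have $\Phi'=(t_+-t_-)/2$ and $\Phi''=-(t_++t_-)\Phi'$. Therefore
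$$|\Phi'|\le|\tau|,\qquad|\Phi''/\Phi'|+2|\Phi'|\le2.\tag{3}$$
By induction, every composition $\Psi$ of such maps obeys
$$|\Psi'(x)|\le e^{2|x-x'|}|\Psi'(x')|.\tag{4}$$

Define
$$Q_nh(x)=N\,E[\Phi'(x)^2h(\Phi(x))],\qquad Q_{n,k}=Q_nQ_{n+1}\cdots Q_{n+k-1}.\tag{5}$$
By Eq. (3), $Q_n$ preserves the cone $\mathcal C$ of bounded $h\ge0$ satisfying $h(x)\le e^{4|x-x'|}h(x')$. Put $h_0(x)=e^{-4|x|}$ and $\gamma_{n,k}=Q_{n,k}h_0(0)$. Every $h\in\mathcal C$ satisfies $h\ge h(0)h_0$. Below, $\|\cdot\|$ is the supremum norm.

## III. Chaos Eigenvalue and Chaos Exponent

At a fixed distribution we drop the index $n$ and define $\Lambda=\lim_k\|Q^k1\|^{1/k}$.

**Theorem 1.**

(i) If $\limsup_n\|Q_{n,k}1\|<1$ for some $k$, the trajectory is nonchaotic.

(ii) If the trajectory is bounded and $\sup_k\liminf_n\gamma_{n,k}=\infty$, it is chaotic.

(iii) A trajectory converging to a fixed distribution is nonchaotic if $\Lambda<1$ and chaotic if $\Lambda>1$. In the latter case, for all small $\delta>0$ and all $n\ge1$,
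$$c_\delta\min\{1,\epsilon(\Lambda-\delta)^n\}\le\Delta_n(\epsilon)\le C_\delta\,\epsilon(\Lambda+\delta)^n.\tag{6}$$

The two copies thus separate at the length $\epsilon^{-1/(2\zeta)+o(1)}$, with chaos exponent $\zeta=\ln\Lambda/(2\ln b)$. The proof has five steps.

**(A) Two expressions for $\Lambda$.** The sequence $\|Q^k1\|$ is submultiplicative. The sequence $\gamma_k$ is supermultiplicative, because $Q^kh_0\ge\gamma_kh_0$. We claim that
$$\Lambda=\inf_k\|Q^k1\|^{1/k}=\sup_k\gamma_k^{1/k}.\tag{7}$$
Call the supremum $\Lambda'$. Clearly $\Lambda'\le\Lambda$. Given $\delta>0$, choose $R$ with $Q1\le\delta$ outside $[-R,R]$. Then
$$\|Q^kh_0\|\le\max\{e^{4R}\gamma_k,\ \delta\|Q^{k-1}h_0\|\},$$
so that $\|Q^kh_0\|\le e^{4R}\max(\Lambda',\delta)^k$. Also $Q1\le\delta+Ch_0$, which gives $\|Q^{k+1}1\|\le\delta\|Q^k1\|+C\|Q^kh_0\|$. Hence $\Lambda\le\max(\Lambda',\delta)$, proving Eq. (7).

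For fixed $k$ and tight input laws, the functions $Q_{n,k}1$ and $Q_{n,k}h_0$ are equicontinuous and vanish uniformly at infinity. They therefore vary continuously in norm with $K$ and with the laws, in the weak topology. By Eq. (7), $\Lambda$ is both upper and lower semicontinuous, and hence continuous.

**(B) Replica pairs.** Call $(X_n,\tilde X_n)$ a replica pair if its members are conditionally independent and identically distributed, given some common information. Redrawing bonds produces such a pair, and Eq. (2) with shared long-range bonds preserves the property.

Define an operator $\mathsf L$ on $L^2$ of the law of $X_n$ by
$$\langle\varphi,\mathsf L\varphi\rangle=\tfrac12E[\varphi(X_n)-\varphi(\tilde X_n)]^2.$$
Since $E[\varphi(X_n)\varphi(\tilde X_n)]\ge0$, we have $0\le\mathsf L\le1$. For a function $F$ of independent inputs, at fixed shared bonds,
$$\tfrac12E(F-\tilde F)^2=\Big\langle F,\Big[1-\prod_i(1-\mathsf L_i)\Big]F\Big\rangle .$$
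If $\mathsf M_i$ acts on input $i$ and $0\le\mathsf M_i\le\mathsf L_i$, then
$$\sum_i\mathsf M_i-\sum_{i<j}\mathsf M_i\mathsf M_j\le1-\prod_i(1-\mathsf L_i)\le\sum_i\mathsf L_i.\tag{8}$$
Indeed, tensor products of positive operators are monotone in each factor, and the Bonferroni inequalities apply to commuting operators.

**(C) Upper bound.** Take $F=X_{n+k}$, which depends on each of its $N^k$ inputs through a composition $\Psi$. The right side of Eq. (8) and the Cauchy-Schwarz inequality for $\int\Psi'$ give
$$E(X_{n+k}-\tilde X_{n+k})^2\le\|Q_{n,k}1\|\,E(X_n-\tilde X_n)^2.\tag{9}$$
This proves (i).

**(D) Lower bound.** For $n\ge1$, $X_n$ contains an independent symmetric term $K\xi$, so $\inf_nE\tau^2>0$. By tightness there are $R,c_0>0$ such that the event $A=\{|W|+|y|\le R\}$ satisfies $NE[\tau^2;A]\ge c_0$ at every level. On $A$, the range of $\Phi$ lies in $[-R,R]$.

Choose a smooth $f$ with $0\le f'\le1$, with $f'=1$ on $[-R,R]$ and $f'=0$ outside $I=[-R-1,R+1]$. Let $B$ be the event that the interval between $X_n$ and $\tilde X_n$ meets $I$, and put $D_n=E[\rho^2;B]$. For $F=f(X_{n+k+1})$,
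$$E(F-\tilde F)^2\le(2R+2)^2D_{n+k+1}.$$
In Eq. (8), take the operator $\mathsf M$ with quadratic form $\frac\theta2E[(\varphi(X_n)-\varphi(\tilde X_n))^2;B]$, where $0\le\theta\le1$.

For the linear terms, keep only the event $A$ for the last map, on which $f\circ\Psi-\Psi$ is constant. On $B$, the interval between the two replicas contains a subinterval of length $\rho$ within $[-R-2,R+2]$. By Eq. (4), $F$ then changes by at least $e^{-2(R+2)}\rho\,|\Psi'(0)|$. Since $NE[\Phi'(x)^2;A]\ge c_0h_0(x)$, the linear terms total at least
$$\tfrac12c_0e^{-4(R+2)}\gamma_{n,k}\,\theta D_n.$$

For the quadratic terms, note that the first and second derivatives of a renormalized coupling are differences of spin averages and spin covariances, and are bounded. The function $F$ is also bounded. Its double difference in inputs $i$ and $j$ is therefore at most $C\rho_i\rho_j$, and each quadratic term is at most $C'(\theta D_n)^2$. Thus
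$$D_{n+k+1}\ge c_1\gamma_{n,k}\,\theta D_n-C_k(\theta D_n)^2,$$
with $c_1$ independent of $k$. Choose $k$ so that $c_1\gamma_{n,k}\ge\Gamma\ge4$ for large $n$. Optimizing $\theta$ gives
$$D_{n+k+1}\ge\tfrac12\Gamma\min\{D_n,\ \Gamma/(2C_k)\}.\tag{10}$$

To start this growth, apply Eq. (8) with $\mathsf M_1=\mathsf L_1$ and all other $\mathsf M_i=0$. With positive probability $f\circ\Psi$ is strictly monotone. Hence, if the replicas differ with positive probability at some level, then $D_n>0$ at all later levels. This proves (ii). The bound obtained is the same for *every* nontrivial replica pair.

**(E) Convergent trajectories.** By (A), $\|Q_{n,k}1\|\to\|Q^k1\|$ and $\gamma_{n,k}\to\gamma_k$. Initially $E(X_0-\tilde X_0)^2=2\epsilon\operatorname{Var}X_0$ and $\langle\varphi,\mathsf L\varphi\rangle\ge\epsilon\operatorname{Var}\varphi$. The last argument of (D) then gives $D_n\ge c_n\epsilon$ at each fixed $n\ge1$. Equations (7), (9), and (10), with $k$ large, prove (iii). ∎

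## IV. Long-Range $\pm K$ Bonds: Bounded Flows and the Nonchaotic Sink

In this section and the next, $b=3$, $m=9$, and the bonds are $\pm J$ and $\pm K$ with fair signs. This is the model of Ref. [6] at $p=1/2$.

**Theorem 2.**

(a) If $J,K\le0.18$, then $EZ_n^2\le0.18^2$ and $q_n\le0.3017$ for all $n\ge1$.

(b) If $J,K\le0.15$, the trajectory converges to a fixed distribution independent of $J$, and $\Delta_n(\epsilon)\le18J^2\epsilon\,(0.93)^n$.

(c) If $0.178\le K\le0.19$, every bounded trajectory with $q_n\le0.6$ for large $n$ is chaotic. In particular, all trajectories with $0<J\le0.18$ and $0.178\le K\le0.18$ are bounded and chaotic.

We prove (a) and (b) here, and (c) in Sec. V.

**(A) Moments.** Write $T(x)=\tanh^2x$, $M_j=E[T(X)^j]$, and $v=EX^2$. The expansion $x^2=\sum_jc_jT^j$ has $c_1=1$, $c_2=2/3$, and $c_j\ge1/j$. Hence $v=\sum c_jM_j$, and the next series coupling $Z'$ has $EZ'^2=\sum c_jM_j^3$. Since $M_j$ decreases with $j$,
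$$EZ'^2\le M_1^3+\tfrac23M_2^3+M_3^2\,(v-M_1-\tfrac23M_2),\tag{11}$$
$$EZ'^2\le M_1^3+(0.34\,v)^2(v-M_1).\tag{12}$$
Equation (12) uses $T(x)^2\le0.34x^2$. The maximum of $T^2/x^2$ is $0.3394$, attained where $\sinh2x=4x$.

With $\kappa(u)=u/\sinh(\pi u/2)$, one has $\operatorname{sech}^2x=\int_0^\infty\cos(ux)\kappa\,du$. Differentiation gives
$$T(x)^j=\int_0^\infty(1-\cos ux)\,p_j\kappa\,du,\quad p_1=1,\quad p_2=\frac{8-u^2}6,\quad p_3=\frac{184-40u^2+u^4}{120}.\tag{13}$$
Tail integrals below are evaluated with $\kappa\le2.0001\,ue^{-\pi u/2}$, valid for $u\ge4$.

Let $\phi$ denote a characteristic function. If $Z$ is symmetric with $EZ^2\le\sigma^2$, then $\phi_Z(u)\ge\cos\sigma u$ for $0\le\sigma u\le\pi$. This is Jensen's inequality for the convex function $w\mapsto\cos\min(\sqrt w,\pi)$.

**(B) Proof of (a).** Suppose that $\phi_X=\cos^9(Ku)\,\phi_Z^9$, with $K\le0.18$ and $EZ^2\le0.0324$. The initial law has this form, with $J$ in place of $K$ and $Z=0$. We show that $EZ'^2\le0.0324$.

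We have $v\le0.5832$. If $M_1\le0.27$, Eq. (12) is convex in $M_1$, and its endpoint values give $EZ'^2\le0.0321$.

For $M_1>0.27$, compare $X$ with $0.18$ times a sum of 18 fair signs. The moments of the latter are
$$\bar M_j=2^{-17}\sum_{i=1}^9\binom{18}{9+i}\tanh^{2j}(0.36\,i)=0.30162,\ 0.16328,\ 0.10587\qquad(j=1,2,3).$$
Put $\eta=\phi_X-\cos^{18}(0.18u)$. Then $\eta\ge0$ for $u\le u_0=\pi/0.36$, and $-2\le\eta\le|\cos Ku|^9$ everywhere. With $\delta_j=M_j-\bar M_j$, Eq. (13) gives
$$\delta_1=-\int\eta\kappa,\qquad\delta_2+2\delta_1=\int\eta\,\frac{u^2-20}6\,\kappa,\qquad\delta_3+1.8\,\delta_1=-\int\eta\,\frac{(u^2-20)^2}{120}\,\kappa.$$
Over $u>u_0$, the three weights multiplying $\eta$ have integrals below $1.4\times10^{-5}$, $2\times10^{-4}$, and $5.5\times10^{-4}$. Over $u>\sqrt{20}$, the second weight has integral below $0.0072$. For $K\ge0.17$ we also have $\cos^9Ku<0.0552$ on $[\sqrt{20},u_0]$.

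It follows that $M_1=0.3017-e$ with $0\le e\le0.032$, and that $M_3\le0.1070+1.8e$. The remaining bounds depend on $K$:

| Range | Bound on $M_2$ | Bound on $v$ |
|---|---|---|
| $0.17\le K\le0.18$ | $0.1639+2e$ | $0.5832$ |
| $K\le0.17$ | $0.1705+2e$ | $0.5517$ |

Raising $v$, then $M_2$, then $M_3$ to these bounds increases the right side of Eq. (11). In both ranges, expansion gives
$$EZ'^2\le0.03237-0.103e+2.65e^2+3.26e^3\le0.03237.$$
This closes the induction. ∎

**(C) Proof of (b).** Consider the class of symmetric laws with $M_1\le0.1853$ and $v\le0.27$. Equation (12) gives $EZ'^2\le0.0075=0.15^2/3$, so the next law again has $v\le0.27$. By concavity of $w\mapsto\ln\cos\sqrt w$, its characteristic function is at least $\cos^{12}(0.15u)$ for $u\le\pi/0.3$. Its moment $M_1$ is therefore at most
$$2^{-11}\sum_{i=1}^6\binom{12}{6+i}\tanh^2(0.3\,i)+2\int_{\pi/0.3}^\infty\kappa\,du<0.1853.$$
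The class is thus invariant, and the same estimate shows that it contains $X_0$. On it, $\|Q_n1\|\le27q_n^2<0.93$. Equation (9) gives the bound on $\Delta_n$.

For convergence, use the distance
$$\operatorname{dist}^2=\sum_j\frac{(M_j-M_j')^2}j=2\int_0^\infty(\phi-\phi')^2\,\frac{\kappa}{u^2}\,du,$$
where primes refer to a second law. The equality follows from $\ln\cosh x=\int_0^\infty(1-\cos ux)\kappa u^{-2}du$, which yields
$$-\ln[1-T(x)T(y)]=2\int_0^\infty(1-\cos ux)(1-\cos uy)\,\kappa u^{-2}du.$$
By the first form, the series step multiplies the distance by at most $3(0.1853)^2$. By the second, the parallel step multiplies it by at most 9. The recursion is therefore a contraction of this tight class. ∎

## V. Long-Range $\pm K$ Bonds: Chaos at Weak Coupling

Let $0.178\le K\le0.19$, and let $Y=K(\xi_1+\dots+\xi_9)$ be the long-range part of a bubble. Put $G=3T^2-2T$.

**(A) A smoothing inequality.** We first show that
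$$E\,G(x+Y)\ge-0.16\qquad\text{for every real }x.\tag{14}$$
The variable $|Y|/K$ equals $1,3,5,7,9$ with probabilities $(126,84,36,9,1)/256$. Using $G''=-4+52T-108T^2+60T^3$, these five-term sums are:

| $K$ | $E\,T(Y)$ | $E\,G(Y)$ | $E\,G''(Y)$ |
|---|---|---|---|
| $0.178$ | $0.19327$ | $-0.15825$ | $0.1172$ |
| $0.190$ | $0.21145$ | $-0.15603$ | $0.2096$ |

Linear interpolation of $Eg(Y)$ in $K$ has error at most $\frac98(0.012)^2\|g''\|$. Here $\|G''\|=4$, and $\|G''''\|\le\int u^4(2+u^2/2)\kappa\,du=168$. Hence $EG(Y)\ge-0.159$ and $EG''(Y)\ge0.089$ on the whole interval.

For $|x|\le\pi/2$, put $\omega=(1-\cos2x)/4$. By Eq. (13),
$$EG(x+Y)-EG(Y)-\omega EG''(Y)=\int_0^\infty(1-\cos ux-\omega u^2)\Big(2-\frac{u^2}2\Big)\cos^9(Ku)\,\kappa\,du.$$
The first two factors are both nonnegative for $u\le2$ and both nonpositive for $u\ge2$. For $u\ge2$ their product is at most $\omega u^4/2$. Since $\cos Ku\ge0$ for $u\le8.267$, the integral is at least
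$$-\frac\omega2\int_{8.267}^\infty u^4\kappa\,du\ge-0.087\,\omega .$$
Thus $EG(x+Y)\ge EG(Y)$.

For $|x|>\pi/2$, we have $|x+Y|\ge1.38$, and hence $G\ge0$, with probability at least $382/512$. Since $G\ge-1/3$, this gives $EG(x+Y)>-0.09$. Equation (14) is proved.

**(B) Adding one series coupling.** With $a=T(V)$ and $z=T(Z)$, the addition formula for $\tanh$ gives
$$\frac{T(V+Z)+T(V-Z)}2=a+z\,\ell(a,z)+\frac{az^2\,\Pi(az)}{5(1-az)^2},$$
where
$$\ell(a,z)=(1-a)(1-3a)+\tfrac25az(3-5a),\qquad\Pi(w)=(3-5a)^2+(7-15a^2)w+2(5a-3)w^2.$$
The polynomial $\Pi$ is nonnegative on $[0,a]$:

- For $a\le3/5$ it is concave, with $\Pi(0)\ge0$ and $\Pi(a)=(1-a)^2(9-5a)$.
- For $3/5\le a\le2/3$ its coefficients are nonnegative.
- For $2/3\le a\le1$ its discriminant is $-5(1-a)^2(110a-45a^2-53)\le0$.

Furthermore,
$$\ell(a,z)+2a=(1-z)(1+3a^2-2a)+z(1-0.8a+a^2).$$
The last bracket is at least $0.84$. If $V$ is $Y$ plus an independent variable, Eq. (14) shows that $E(1+3a^2-2a)\ge0.84$ as well. For an independent copy $Z$ of $Z_{n+1}$, which is symmetric with $Ez=q_n^3$, we obtain
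$$ET(V+Z)\ge ET(V)+q_n^3\,[0.84-2ET(V)].\tag{15}$$

**(C) Growth of $q_n$.** Apply Eq. (15) nine times, starting from $ET(Y)\ge0.1932$. For $q_n\le0.6$ the result is
$$q_{n+1}\ge\psi(q_n),\qquad\psi(q)=0.42-0.2268\,(1-2q^3)^9.$$
The function $\psi$ is increasing, with $\psi(0.248)>0.2483$ and $\psi'<0.76$ on $[0,0.248]$. Hence $\psi(q)-q>0.0003$ on that interval, and $q_n\ge0.248$ for all large $n$.

**(D) Growth of perturbations.** Take $h=\operatorname{sech}^4$. Since $\tanh\Phi$ is a Möbius function of $\tanh x$,
$$\Phi'(x)^2h(\Phi(x))=\frac{\tau^2\operatorname{sech}^4W}{(1+\tau\tanh W\tanh x)^4}\,h(x).$$
Averaging over the sign of $W$ and using convexity gives $Q_nh\ge27q_n^2\,(E\operatorname{sech}^4W)\,h$.

Now $\operatorname{sech}^4=1-\frac43T+\frac13G$. Also
$$q_{n+1}-ET(W)=\int_0^\infty\phi_W(1-\phi_Z)\kappa\,du>-10^{-4},$$
because $\phi_W=\cos^9(Ku)\phi_Z^8\ge0$ for $u\le8.267$. With Eq. (14), this gives $E\operatorname{sech}^4W\ge0.946-\frac43q_{n+1}$.

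In a product over successive levels, group the two factors that contain the same $q_n$. Each group satisfies
$$27q^2\,(0.946-\tfrac43q)>1.02\qquad\text{for }0.248\le q\le0.6,$$
as follows from log-concavity and the endpoint values. The two ungrouped factors are bounded below, and $h\le16h_0$. Hence $\gamma_{n,k}\ge c\,(1.02)^k$ for large $n$, and Theorem 1(ii) proves (c). ∎

By the Schauder-Tychonoff theorem, the convex compact set of symmetric laws with $EZ^2\le0.0324$ contains a fixed distribution for each $K\le0.18$. For $K\ge0.178$, every such fixed distribution has $\Lambda\ge1.02$.

## VI. Gaussian Bonds: Chaos Precedes Annihilation on Every Lattice

Now let $b,m\ge2$ be arbitrary, and let the bonds be centered Gaussians with standard deviations $0<J\le K$.

**Theorem 3.** There is $K_c\in(0,\infty]$ such that the trajectory converges to a fixed distribution $\mu_K$, independent of $J$, for $K<K_c$, and is unbounded for $K>K_c$. There are $0<K_0\le K_1<K_c$ with
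$$\Lambda<1\ \text{ for }0<K<K_0,\qquad\Lambda>1\ \text{ for }K_1<K<K_c.$$
The second interval also has temperature chaos. Namely, if $\hat X_n$ belongs to the same sample at any other temperature, then $\liminf_nE\rho(X_n,\hat X_n)^2\ge c'>0$, with $c'$ independent of that temperature.

The mechanism is that the thermal eigenvalue is strictly smaller than $\Lambda$. A sink therefore cannot be annihilated while $\Lambda\le1$.

**(A) Monotonicity.** Put $\Theta_X(r)=\Pr(|X|>r)$, and write $X\preceq X'$ if $\Theta_X\le\Theta_{X'}$. Symmetric unimodal laws are closed under convolution, and convolution with such a law preserves $\preceq$ among symmetric laws [12,13].

The series step clearly preserves $\preceq$. It also preserves unimodality [8]. To see this for two inputs, write the densities of their moduli as nondecreasing functions $f_1,f_2$ of $w=-\ln\tanh|x|$. The variable $w$ is additive in series, and $|dx/dw|=1/(2\sinh w)$. The density of the output modulus is then
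$$\tfrac12\int_0^w[f_1(w')f_2(w-w')+f_2(w')f_1(w-w')]\coth w'\,dw',$$
which is nondecreasing in $w$.

The reference trajectory with $J=0$ therefore increases with $n$ and with $K$. Let $K_c$ be the supremum of the $K$ for which it is bounded, and let $\mu_K$ be its limit. A trajectory with $J\le K$ lies between steps $n$ and $n+1$ of the reference trajectory, and so has the same limit.

Every fixed distribution has a finite mean modulus. Indeed, $|Z|\le\min_\ell|X^{(\ell)}|$ gives $\Theta(2mr)\le m\Theta(r)^2+\Pr(K|\xi|>r)$, and the first term is at most $\Theta(r)/(4m)$ for large $r$.

**(B) The thermal eigenvalue is smaller than $\Lambda$.** Fix a symmetric unimodal fixed distribution $\mu$ with $K>0$. Write $\bar g(x)=Eg(x+W)$ and $\sigma(x)=\tanh^{-1}(|\tau|\tanh x)$. The function $\sigma$ is increasing and strictly concave for $x>0$.

For even $h$, we have $Qh=NE[\sigma'^2\,\bar h(\sigma)]$. Consider the even $h\in\mathcal C$ that are nonincreasing for $x>0$ and have $h(0)=1$. They form a convex set, compact under locally uniform convergence, which $h\mapsto Qh/Qh(0)$ maps continuously into itself. The Schauder-Tychonoff theorem gives such an $h$ with
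$$Qh=\lambda h,\qquad0<\lambda\le\Lambda.\tag{16}$$
Since $\lambda\int_0^\infty h\le NE|y|<\infty$, the primitive $H(x)=\int_0^xh$ lies between two positive multiples of $\tanh x$ for $x>0$.

The linearized recursion acts on derivatives $g$ of even test functions by $Pg=NE[\sigma'\,\bar g(\sigma)]$. The smooth density $p_W$ of $W$ is symmetric and unimodal. For odd $g$,
$$\bar g(x)=\int_0^\infty g(w)\,[p_W(w-x)-p_W(w+x)]\,dw,$$
so $P$ preserves nonnegativity on $x>0$. Differentiation gives
$$(PH)'=\lambda h+NE[\sigma''\bar H(\sigma)].$$
Hence $g_1=\lambda H-PH$ is positive for $x>0$, and $g_1/H\to\lambda$ at infinity. At the origin,
$$(Pg_1)'(0)=2NE\tau^2\int_0^\infty g_1|p_W'|\,dw>0.$$
Therefore $\lambda^2H-P^2H=\lambda g_1+Pg_1\ge cH$ on $x>0$, for some $c>0$. That is,
$$P^2H\le(\lambda^2-c)H.\tag{17}$$

**(C) A fixed distribution with $\Lambda\le1$ can be continued.** By Eq. (17), there is then a $k$ with $P^k\tanh\le\frac14\tanh$ on $x>0$. For symmetric unimodal $\nu\succeq\mu$, put
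$$\mathcal D(\nu)=E_\nu\ln\cosh X-E_\mu\ln\cosh X=\int_0^\infty(\Theta_\nu-\Theta_\mu)\tanh r\,dr.$$
If $\mathcal D(\nu)\to0$, then $\nu\to\mu$ weakly.

Let $\mathcal R_K$ denote one step of the recursion. Replacing the $N^k$ inputs one at a time gives
$$\mathcal D(\mathcal R_K^k\nu)=\int_0^\infty(\Theta_\nu-\Theta_\mu)\,g_\nu\,dr,\qquad g_\nu=\sum_iE[\Psi_i'\tanh\Psi_i],$$
where the other inputs of $\Psi_i$ have law $\mu$ or $\nu$. The function $g_\nu$ is odd. As $\nu\to\mu$, its derivative converges locally uniformly to $(P^k\tanh)'$, and tightness makes $g_\nu$ uniformly small at infinity. Thus $g_\nu\le\frac12\tanh$ on $x>0$ when $\mathcal D(\nu)$ is small.

Renormalized couplings are 1-Lipschitz in each bond. For $K'>K$ and small $\mathcal D(\nu)$, we conclude that
$$\mathcal D(\mathcal R_{K'}^k\nu)\le\tfrac12\mathcal D(\nu)+C(K'-K).$$
For $K'$ near $K$, the increasing trajectory started from $\mu$ therefore keeps $\mathcal D\le2C(K'-K)$. It dominates the reference trajectory, so $K_c>K$.

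This argument also applies at $K=0$ to the point mass at zero, where $P=0$. It shows that $K_c>0$ and that $\mu_K$ tends to this point mass as $K\to0$. Since $\Lambda\le Nq^{b-1}$, the existence of $K_0$ follows.

**(D) The end of the sink line.** Let $\alpha=\lim_{r\to\infty}\lim_{K\uparrow K_c}\Theta_{\mu_K}(r)$ be the mass that escapes to infinity. With $X_{\min}=\min_\ell|X^{(\ell)}|$, we use
$$X_{\min}-\tfrac12\ln b\le|Z|\le X_{\min},\tag{18}$$
where the lower bound follows from $e^{-2|Z|}\le\sum_\ell e^{-2|X^{(\ell)}|}$. We show that $\liminf_{K\uparrow K_c}\Lambda>1$ in all three possible cases.

*Case $\alpha=0$.* This is the case of annihilation at finite coupling. Here $K_c<\infty$, and $\mu_K$ converges to a unimodal fixed distribution at $K_c$. By (C), this distribution must have $\Lambda>1$. Continuity of $\Lambda$ gives the claim.

*Case $0<\alpha<1$.* Again $K_c<\infty$. By Eq. (18), the escaping mass of $Z$ is $\alpha^b$. A symmetric unimodal variable is uniform on $[-R,R]$ with a random $R$ [13]. Given these radii, a sum lies in $[-r,r]$ with probability at most $r/\max_iR_i$. Escaping terms therefore do not cancel, and
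$$\alpha=\mathcal F(\alpha),\qquad\mathcal F(\alpha)=1-(1-\alpha^b)^m.$$
The Moore-Shannon inequality [14], $\alpha(1-\alpha)\mathcal F'>\mathcal F(1-\mathcal F)$ on $(0,1)$, gives $\mathcal F'(\alpha)>1$.

Test $Q$ on the function equal to $\cos(x/r)$ for $|x|\le\pi r/2$ and to zero elsewhere. Since $\sigma(x)\le x$ and $\sigma'$ decreases for $x>0$,
$$\Lambda\ge N\,E[\sigma'(\pi r/2)^2]\;E[\cos(W/r);\,|W|\le r].$$
Letting $K\uparrow K_c$ and then $r\to\infty$ gives $\liminf\Lambda\ge N\alpha^{b-1}(1-\alpha^b)^{m-1}=\mathcal F'(\alpha)$.

*Case $\alpha=1$.* Averaging Eq. (16) over $\mu_K$ gives
$$\lambda\,E\bar h(Z)=m\,E\Big[\bar h(Z)\sum_\ell(\partial Z/\partial X^{(\ell)})^2\Big].$$
Fix $r>\frac12\ln b$, and let $B_r$ be the event that the two smallest moduli differ by at most $r$. Outside $B_r$, the sum is at least $\tanh^2(r-\frac12\ln b)$.

By Eq. (18) and $\bar h\in\mathcal C$, we have $\bar h(Z)\le b^2\bar h(X_{\min})$. By unimodality, $|X|$ falls in any interval of length $r$ with probability at most $\Pr(|X|\le r)$. Summing over pairs of inputs and using $E\bar h(X)\le E\bar h(Z)$ gives
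$$E[\bar h(Z);B_r]\le b^4\Pr(|X|\le r)\,E\bar h(Z).$$
This probability tends to zero as $K\uparrow K_c$. Letting $r\to\infty$ afterwards gives $\liminf\Lambda\ge m$.

The existence of $K_1$ follows.

**(E) Temperature chaos.** A change of temperature multiplies all bonds by some $t\ne1$. The difference $X_1-\hat X_1/t$ depends only on the nearest-neighbor bonds. It is not constant, since for small inputs each series contributes $(1-t^{b-1})\prod_\ell X_0^{(\ell)}$ to leading order.

The long-range part of $\hat X_1$ is an independent Gaussian. Conditioning on $\hat X_1$ therefore leaves the law of the nearest-neighbor bonds equivalent to the original one. Thus $X_1$ is not a function of $\hat X_1$.

In each level-1 bubble, draw a conditionally independent copy $\tilde X_1$ of $X_1$ given $\hat X_1$. This is a nontrivial replica pair, so Sec. III(D) gives $\liminf E\rho(X_n,\tilde X_n)^2\ge c$, with $c$ independent of $t$. The pairs $(X_n,\hat X_n)$ and $(\tilde X_n,\hat X_n)$ have the same law. The triangle inequality gives $\liminf E\rho(X_n,\hat X_n)^2\ge c/4$. ∎

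## VII. Algebraic Order on Both Sides of the Chaos Transition

Fix the two end spins of the lattice, and let $q_{EA}(L)$ be the average of $\langle s_i\rangle^2$ over sites and disorder.

**Theorem 4.** For $b=3$, symmetric bonds, and any bounded trajectory, there are $a,c,C>0$ with
$$cL^{-1}\le q_{EA}(L)\le CL^{-a}.$$

For the upper bound, choose a nearest-neighbor bond uniformly, and let $i$ be one of its ends. As in Refs. [7,8], follow the nested cells that contain it. The conditional mean of $s_i$, given the end spins of a cell, is odd under their joint reversal. Its supremum does not increase from one cell to the next larger one.

At each level, the bond lies in the middle bubble with probability $1/3$. Reversing both ends of that bubble changes their conditional weight by a factor of at most $e^{2(|X^{(1)}|+|X^{(3)}|)}$. The supremum is then multiplied by at most $\tanh(|X^{(1)}|+|X^{(3)}|)$. The factors at different levels involve disjoint sets of bonds, so
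$$E\langle s_i\rangle^2\le\prod_{j<n}\Big[1-\tfrac13E\operatorname{sech}^2\big(|X_j^{(1)}|+|X_j^{(3)}|\big)\Big].$$
Tightness bounds each factor away from 1. The ratio of bonds to sites is bounded, so the site average obeys the same estimate up to a constant.

For the lower bound, a fraction of order $1/L$ of the sites is joined to a fixed end spin by a nearest-neighbor bond $J_0$. At such a site, $\langle s_i\rangle=\tanh(\pm J_0+w)$ with $w$ independent of $J_0$. By symmetry, $E\langle s_i\rangle^2\ge\frac12E\tanh^2J_0$. ∎

## VIII. Conclusion

The weak-coupling phase of the long-range hierarchical spin glass has algebraic order and contains two distinct regimes. In one, the long-range bonds alone determine the large-scale couplings. In the other, these couplings are chaotic in the microscopic bonds. For the $\pm K$ model at $p=1/2$ and small $J$, the onset lies between $K=0.15$ and $K=0.178$, while the flows remain bounded at least up to $K=0.18$. For Gaussian bonds, the onset strictly precedes the end of the phase on every lattice of the family.

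We have not shown that $\Lambda$ crosses 1 only once. For $\pm K$ bonds, temperature chaos and convergence to a single sink above $K=0.15$ also remain unproved. None of the theorems depends on these points.

## References

[1] S. R. McKay, A. N. Berker, and S. Kirkpatrick, Spin-Glass Behavior in Frustrated Ising Models with Chaotic Renormalization-Group Trajectories, Phys. Rev. Lett. **48**, 767 (1982).

[2] A. J. Bray and M. A. Moore, Chaotic Nature of the Spin-Glass Phase, Phys. Rev. Lett. **58**, 57 (1987).

[3] A. N. Berker and S. Ostlund, Renormalisation-Group Calculations of Finite Systems: Order Parameter and Specific Heat for Epitaxial Ordering, J. Phys. C **12**, 4961 (1979).

[4] M. Nifle and H. J. Hilhorst, New Critical-Point Exponent and New Scaling Laws for Short-Ranged Ising Spin Glasses, Phys. Rev. Lett. **68**, 2992 (1992).

[5] M. Hinczewski and A. N. Berker, Inverted Berezinskii-Kosterlitz-Thouless Singularity and High-Temperature Algebraic Order in an Ising Model on a Scale-Free Hierarchical-Lattice Small-World Network, Phys. Rev. E **73**, 066126 (2006).

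[6] S. E. Gürleyen and A. N. Berker, Asymmetric Phase Diagrams, Algebraically Ordered BKT Phase, and Peninsular Potts Flow Structure in Long-Range Spin Glasses, arXiv:2112.06258 (2021).

[7] P. Collet and J.-P. Eckmann, A Spin-Glass Model with Random Couplings, Commun. Math. Phys. **93**, 379 (1984).

[8] Y. R. Pei, Positive-Temperature Spin-Glass Order on the Three-Dimensional Migdal-Kadanoff Lattice, arXiv:2609.38220 (2026).

[9] D. J. Aldous and A. Bandyopadhyay, A Survey of Max-Type Recursive Distributional Equations, Ann. Appl. Probab. **15**, 1047 (2005).

[10] J. Warren, Dynamics and Endogeny for Recursive Processes on Trees, Stochastics **78**, 327 (2006).

[11] B. Ráth, J. M. Swart, and M. Szőke, A Phase Transition between Endogeny and Nonendogeny, arXiv:2103.14408 (2021).

[12] Z. W. Birnbaum, On Random Variables with Comparable Peakedness, Ann. Math. Stat. **19**, 76 (1948).

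[13] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic Press, Boston, 1988).

[14] E. F. Moore and C. E. Shannon, Reliable Circuits Using Less Reliable Relays, J. Franklin Inst. **262**, 191 (1956).
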